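\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztr}{\mathbb{Z}_{\mathrm{tr}}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\RSC}{\mathbf{RSC}_{\mathrm{Nis}}}
\newcommand{\MCor}{\underline{\mathbf{M}}\mathbf{Cor}}
\newcommand{\MPST}{\underline{\mathbf{M}}\mathbf{PST}}
\newcommand{\CIt}{\mathbf{CI}^{\tau}}
\newcommand{\CIsp}{\mathbf{CI}^{\tau,sp}}
\newcommand{\CIN}{\mathbf{CI}^{\tau,sp}_{\mathrm{Nis}}}
\newcommand{\aNis}{\underline{a}_{\mathrm{Nis}}}
\newcommand{\cube}{{\overline{\square}}}
\newcommand{\otsp}{\otimes^{sp}_{\mathbf{CI}}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
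\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Strong and internal cancellation]{Strong and internal cancellation theorems for reciprocity sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merici and Saito asked whether cancellation holds for every semipure cube-invariant Nisnevich sheaf with transfers. We prove that it does in characteristic zero, and that it holds on all normal crossing modulus pairs over any perfect field. We also show that their cancellation theorem for reciprocity sheaves extends to all internal hom's if and only if the base field has characteristic zero.
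\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Throughout, $k$ is a perfect field and $\Sm$ is the category of smooth separated $k$-schemes of finite type. We write $\PST$ and $\NST$ for presheaves and Nisnevich sheaves with transfers. Voevodsky's cancellation theorem \cite{Voe} implies that twisting by $\G_m$ is fully faithful on the $\A^1$-invariant objects of $\NST$. These lie in the larger category $\RSC$ of reciprocity sheaves \cite{KSY1,KSY2}, on which twists $F\langle n\rangle$ were defined in \cite{RSY}. Merici and Saito extended Voevodsky's result as follows.

\begin{thm}[{\cite[Th. 5.2 and 5.4]{MS}}]\label{thm:MS}
For $F,G\in\RSC$, the natural maps
\[
\Hom_{\PST}(F,G)\to\Hom_{\PST}(F\langle1\rangle,G\langle1\rangle),\qquad
G\to\uHom_{\PST}(\mathcal K^M_n,G\langle n\rangle)
\]
are isomorphisms.
\end{thm}

They also construct a monomorphism of internal hom's \cite[Cor. 5.5]{MS}, whose $n$-th iterate we denote by
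\[
\kappa^n_{F,G}:\uHom_{\PST}(F\langle n\rangle,G\langle n\rangle)\hookrightarrow\uHom_{\PST}(F,G).
\]
Theorem \ref{thm:MS} says that $\kappa^n_{F,G}$ is bijective on $k$-points, and is an isomorphism for $F=\Z$. In \cite[Th. 5.6]{MS}, $\kappa^1_{F,G}$ is shown to be an isomorphism under a condition $(\clubsuit)$ on $G$. That condition is verified there for $\A^1$-invariant sheaves, and for $\Omega^i$ in characteristic zero. We determine when it can be dropped.

\begin{thm}[\S\ref{sec:zero} and \S\ref{sec:p}]\label{thm:internal}
Let $n\geq1$.
\begin{enumerate}
\item If $\ch(k)=0$, then $\kappa^n_{F,G}$ is an isomorphism for all $F,G\in\RSC$.
\item If $\ch(k)>0$, then $\kappa^n_{\G_a,\G_a}$ is not an isomorphism.
\end{enumerate}
\end{thm}

Behind Theorem \ref{thm:MS} lies the category $\CIN$ of semipure cube-invariant Nisnevich sheaves on modulus pairs. It has a twist $F\mapsto F(1)$ with right adjoint $\gamma$, the contraction, and hence unit maps
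\[
\iota^n_F:F\to\gamma^n(F(n)).
\]
Every $H\in\RSC$ has a largest lift $\wt H\in\CIN$. By \cite[Cor. 3.5--3.7]{MS}, $\iota^n_F$ is an isomorphism for $F=\wt H$, while for general $F$ it is injective, and bijective on pairs with empty modulus. Whether $\iota^1_F$ is always an isomorphism is \cite[Question 3.3]{MS}. Our main result answers this question in characteristic zero, and on normal crossing pairs in all characteristics.

\begin{thm}[Strong cancellation]\label{thm:strong}
Let $F\in\CIN$ and $n\geq1$. Let $X\in\Sm$ and let $D$ be an effective divisor with simple normal crossing support and arbitrary multiplicities. Then
\[
\iota^n_F:F(X,D)\to\gamma^n(F(n))(X,D)
\]
is bijective. The same holds for every modulus pair of dimension $\leq3$. If $\ch(k)=0$, then $\iota^n_F$ is an isomorphism.
\end{thm}

\begin{cor}\label{cor:ff}
For $F,G\in\CIN$, consider the natural map
\[
\uHom_{\MPST}(F,G)\to\uHom_{\MPST}(F(n),G(n)).
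\]
It is an isomorphism if $\ch(k)=0$, so in that case the twist is fully faithful on $\CIN$. In any characteristic, it is bijective on normal crossing pairs if $F$ is generated, as a sheaf with transfers, by its sections over such pairs.
\end{cor}

The proof for normal crossing pairs does not use resolution of singularities. We do not settle \cite[Question 3.3]{MS} on arbitrary pairs of dimension $\geq4$ in positive characteristic. That case follows from Theorem \ref{thm:strong} for every pair with a log resolution which is an isomorphism over the interior. We make no use of recently announced resolution theorems such as \cite{Tian}.

Cancellation for semipure \emph{presheaves} is proved in \cite{MS}, so the problem is to commute $\gamma$ with the sheafification functor $\aNis$. This functor involves all modifications along the modulus, and their total spaces may be singular. We show that it is enough to look at the generic points of the strata of a normal crossing divisor. At these points, any modification is dominated by a sequence of blow-ups of strata. This gives the following result, which for empty modulus is \cite[Lem. 2.7]{MS}.

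\begin{thm}\label{thm:commute}
For a semipure cube-invariant presheaf $G\in\CIsp$, the natural map $\aNis\gamma G\to\gamma\,\aNis G$ is bijective on every normal crossing pair.
\end{thm}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:rec} collects the definitions and the results we quote.
\item Section \ref{sec:exc} proves an excision property for cube-invariant presheaves which need not be semipure. Its models are Voevodsky's standard triples and Saito's $V$-pairs \cite{Sai}. We work with monic polynomials, as is done for framed transfers in \cite{GP}.
\item Section \ref{sec:strata} contains the two statements about strata described above.
\item Section \ref{sec:main} proves Theorems \ref{thm:commute} and \ref{thm:strong} and Corollary \ref{cor:ff}.
\item Section \ref{sec:zero} proves Theorem \ref{thm:internal}(1), by a Steinberg relation for local symbols and the filtration argument for $K_2$ from \cite[\S4]{BK}. Related symbols for reciprocity sheaves are studied in \cite{Koi,RS2}.
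\item Section \ref{sec:p} proves Theorem \ref{thm:internal}(2). It uses the action of Frobenius on $\G_a\langle1\rangle$, which was pointed out in \cite{RSY}.
\end{itemize}

\subsection*{Conventions}
Presheaves are extended to essentially smooth schemes and pairs by colimits. A smooth scheme is identified with the pair having empty modulus. The pullback of a divisor is often denoted by the same letter. References to \cite{MS} follow the numbering of the arXiv version.

\section{Recollection on cube-invariant presheaves}\label{sec:rec}

We refer to \cite{KMSY,Sai} and \cite[\S1]{MS} for details.

\begin{enumerate}
\item A modulus pair $\sX=(X,D)$ consists of a separated $k$-scheme of finite type and an effective Cartier divisor with smooth complement, the interior. Morphisms $(X,D)\to(Y,E)$ in $\MCor$ are finite correspondences between the interiors such that the closure of each component is proper over $X$ and satisfies $D\geq E$ after normalization. We put $(X,D)\otimes(Y,E)=(X\times Y,D+E)$, $\cube=(\P^1,\infty)$ and $\cube^{(N)}=(\P^1,N(0+\infty))$.

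A \emph{modification} of $(X,D)$ is a pair $(Y,f^*D)$ with $f:Y\to X$ proper and an isomorphism over the interior. It is isomorphic to $(X,D)$ in $\MCor$. We call $(X,D)$ a \emph{normal crossing pair} if $X\in\Sm$ and $|D|$ has simple normal crossings.

\item Let $\MPST$ be the category of additive presheaves on $\MCor$, and put $M^{\sY}=M(\sY\otimes-)$. The subcategory $\CIt$ consists of those $M$ with $M\simeq M^{\cube}$ which are left Kan extended from proper pairs. The second condition is equivalent to
\begin{equation}\label{eq:M}
M(X-|\Sigma|,D)=\varinjlim_m M(X,D+m\Sigma)
\end{equation}
for all pairs $(X,D+\Sigma)$ with $D,\Sigma$ effective Cartier. Indeed, \eqref{eq:M} is clear for the presheaf represented by a proper pair and passes to colimits. The converse is \cite[Lem. 1.4(5), Rem. 1.5]{Sai}. Thus $\CIt$ is stable under kernels, cokernels and $M\mapsto M^{\sY}$.

We say $M$ is semipure if restriction to the interior is always injective. The semipure objects of $\CIt$ form $\CIsp$.

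\item\label{it:inj} For $M\in\CIt$, a connected $X\in\Sm$ and $\xi\in X$, the map $M(\sO_{X,\xi})\to M(k(X))$ is injective. This is \cite[Th. 3.1]{Sai} applied to the semipurification of $M$, which has the same values on $\Sm$.

\item\label{it:sheaf} The Nisnevich sheafification $\aNis$ is exact. A section of $M(X,D)$ vanishes in $\aNis M$ if and only if it vanishes on a Nisnevich covering of some modification \cite[Th. 1.7]{Sai}. The functor $\aNis$ sends $\CIsp$ to its subcategory $\CIN$ of sheaves \cite[Th. 10.1]{Sai}.

\item Let $L$ be the kernel of $\Ztr(\cube^{(1)})\to\Z$, which is a direct summand. For $M\in\CIt$ the contraction is $\gamma M=\uHom_{\MPST}(L,M)$. It is a direct summand of $M^{\cube^{(1)}}$, so $\gamma$ is exact on presheaves and preserves sheaves.

Let $L\otsp F$ be the largest semipure cube-invariant quotient of $L\otimes F$. For $F\in\CIN$ one puts $F(1)=\aNis(L\otsp F)$. This functor is left adjoint to $\gamma$ on $\CIN$, and its iterates are the $F(n)$.

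\item\label{it:MS} For $F\in\CIsp$, the unit $F\to\gamma(L\otsp F)$ is an isomorphism \cite[Th. 3.4]{MS}, and $\aNis\gamma F\to\gamma\,\aNis F$ is injective \cite[Lem. 2.7(2)]{MS}.

\item\label{it:RSC} For $H\in\RSC$, the sheaf $\wt H\in\CIN$ restricts to $H$ on $\Sm$. For a proper pair $\sY$ with interior $Y$, the group $\wt H(\sY)$ consists of those $e\in H(Y)$ with
\[
(i_0^*-i_1^*)\Gamma^*e=0\quad\text{for all }S\in\Sm,\ \Gamma\in\MCor(S\otimes\cube,\sY).
\]
By \eqref{it:inj} it is enough to test this when $S$ is the spectrum of a function field. The sheaf $H^X=H(X\times-)$ lies in $\RSC$ for $X\in\Sm$ \cite[Lem. 1.5]{MS}.

The twist $H\langle1\rangle$ is the restriction of $\wt H(1)$ to $\Sm$. It is a quotient of $H\otimes_{\NST}\G_m$, and $H\langle n\rangle$ is defined by iteration. The map $\kappa^1_{F,G}$ is the composite
\begin{multline}\label{eq:kappa}
\uHom_{\PST}(F\langle1\rangle,G\langle1\rangle)\hookrightarrow
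\uHom_{\PST}(F\otimes_{\NST}\G_m,G\langle1\rangle)\\
\simeq\uHom_{\PST}(F,G),
\end{multline}
where the isomorphism comes from Theorem \ref{thm:MS}.
\end{enumerate}

\section{Some lemmas on excision}\label{sec:exc}

We fix $M\in\CIt$. If $T=\Spec B$ is smooth and $P\in B[y]$ is monic, the zero scheme of $P$ is a finite correspondence $[P]$ from $T$ to $\A^1$. We have $[PP']=[P]+[P']$, and $[y-b]$ is the graph of $b$.

With $t$ the coordinate on the source, we obtain for instance
\begin{equation}\label{eq:theta}
\theta_N=[y^N+(-1)^Nt]\in\MCor(\cube^{(1)},\cube^{(N)}).
\end{equation}
The pullback of the unit $y$ along $\theta_N$ is its norm, which is $t$.

\begin{lemma}\label{lem:circle}
For every pair $\sX$, the map $M(\cube^{(1)}\otimes\sX)\to M(\G_m\otimes\sX)$ is injective.
\end{lemma}

\begin{proof}
Let $s$ be in the kernel. By \eqref{eq:M} it vanishes on $\cube^{(N)}\otimes\sX$ for some $N$, so $\theta_N^*s=0$. Consider
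\[
P_w=(1-w)\bigl(y^N+(-1)^Nt\bigr)+w(y-t)(y-1)^{N-1}.
\]
It is monic with constant term $\pm t$, and its coefficients have degree $\leq1$ in each of $t$ and $w$.

Let $v$ be a discrete valuation over $k$ on the function field of a component of $\{P_w=0\}$, and put $\mu=|v(t)|+\max(-v(w),0)$. Both $y$ and $1/y$ satisfy monic equations whose coefficients have valuation $\geq-\mu$. Hence $|v(y)|\leq\mu$. This shows $[P_w]\in\MCor(\cube^{(1)}\otimes\cube,\cube^{(1)})$. Cube invariance gives $0=\theta_N^*s=s+(N-1)s|_{t=1}$, and $s|_{t=1}=0$ by assumption.
\end{proof}

For the rest of the section, $S=\Spec R$ is smooth, $E$ is an effective Cartier divisor on $S$, and $n\geq1$. For a smooth $S$-scheme $T$ we write
\[
M_E(T,\Delta)=M(T,\Delta+E),\qquad M_E(T)=M(T,E).
\]
All correspondences will be over $S$, so $E$ cancels from the modulus conditions. In particular we regard $[P]$ as a correspondence to $\A^1_S$.

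Let $T=\Spec B$ be smooth over $S$ and let $x\in B$ be a non-zero-divisor. If $P(0)$ divides $x$, then $y$ divides $x$ on $\{P=0\}$. So there is a pullback
\[
[P]^*:M_E(\A^1_S,n\cdot0)\to M_E(T,n\div x).
\]
If $P(0)$ is a unit, it factors through $M_E(T)$.

\begin{lemma}\label{lem:homotopy}
Let $s\in M_E(\P^1_S,n\cdot0+m\cdot\infty)$ with $m\geq1$. Let $P,P'\in B[y]$ be monic of degree $d$, with
\[
P(0)\mid x,\qquad P\equiv P'\bmod y^n,\qquad\deg(P-P')\leq d-m.
\]
Then $[P]^*s=[P']^*s$ in $M_E(T,n\div x)$.
\end{lemma}

\begin{proof}
The polynomial $P_w=P+w(P'-P)$ is monic with constant term $P(0)$. It suffices to show that $[P_w]$ is admissible from $(T,n\div x)\otimes\cube$ to $(\P^1,n\cdot0+m\cdot\infty)$. Let $v$ be a discrete valuation, nonnegative on $B$, on the function field of a component of $\{P_w=0\}$. We need
\[
n\max(v(y),0)+m\max(-v(y),0)\leq nv(x)+\max(-v(w),0).
\]
This is clear if $0\leq v(y)\leq v(x)$. In the other cases we use the equation $P(y)=w(P-P')(y)$. If $v(y)<0$, it gives $dv(y)\geq v(w)+(d-m)v(y)$, that is, $-mv(y)\leq-v(w)$. If $v(y)>v(x)$, it gives
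\[
v(x)\geq v(P(0))=v(P(y))\geq v(w)+nv(y).
\]
The required inequality follows in both cases.
\end{proof}

\begin{lemma}\label{lem:Gm}
Let $q\in R[y]$ be monic with $q(0)\in R^\times$. Then the map $M(\G_{m,S})\to M(\G_{m,S}-\{q=0\})$ is injective.
\end{lemma}

\begin{proof}
By \eqref{eq:M}, an element $s$ of the kernel extends to $(\P^1_S,n\cdot0+m\cdot\infty)$ for some $n,m$. Take $B=R[t,t^{-1}]$ and $x=1$. Choose $U\in B[y]$ with $U\equiv y-t\bmod y^n$ and $U\equiv1\bmod q$. For large $N$ put
\[
P_1=y^Nq+1,\qquad P_2=y^Nq\cdot(y-t)+U.
\]
As $(y-t)P_1-P_2=y-t-U$ does not depend on $N$, Lemma \ref{lem:homotopy} gives $s=[P_2]^*s-[P_1]^*s$. Both $[P_i]$ factor through $\G_{m,S}-\{q=0\}$, so $s=0$.
\end{proof}

For $T$ and $x$ as above, put
\[
Q(T,x)=\Coker\bigl(M_E(T)\to M_E(T,n\div x)\bigr).
\]
We write $Q(\A^1_S)$ when $T=\A^1_S$ and $x$ is the coordinate.

\begin{lemma}\label{lem:close}
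Let $P\in B[y]$ be monic with $P(0)\in xB^\times$ and $P(x)\in x^nB$. Then $[P]^*s=x^*s$ in $Q(T,x)$ for all $s\in M_E(\A^1_S,n\cdot0)$.
\end{lemma}

\begin{proof}
Both $P-P(x)$ and $x^n-y^n$ are divisible by $y-x$. Hence $P\equiv(y-x)U\bmod y^n$ for some $U\in B[y]$, and $U(0)=-P(0)/x$ is a unit. For large $N$ put
\[
P_1=y^N(y-x)+1,\qquad P_2=y^NP+U.
\]
Then $PP_1-(y-x)P_2=P-(y-x)U$. By \eqref{eq:M} and Lemma \ref{lem:homotopy},
\[
[P]^*s-x^*s=[P_2]^*s-[P_1]^*s.
\]
The right side comes from $M_E(T)$, since the $P_i(0)$ are units.
\end{proof}

A \emph{tube over $S$} is an affine scheme $V$ with an \'etale map $x:V\to\A^1_S$ such that $Z=\{x=0\}$ maps isomorphically to $S$.

\begin{remark}\label{rem:tube}
Let $X\to\A^1_{S_0}$ be an \'etale map in $\Sm$, let $Z$ be the preimage of the zero section, and let $\xi\in Z$. Remove $Z\times_{S_0}Z-\Delta_Z$ from $X\times_{S_0}Z$. The result is \'etale over both $X$ and $\A^1_Z$, and the preimage of the zero section is $Z$. After shrinking, we obtain a Nisnevich neighborhood of $\xi$ in $X$ which is a tube over an affine open neighborhood of $\xi$ in $Z$.
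\end{remark}

\begin{lemma}\label{lem:finite}
Let $V$ be a tube over $S$. There are an affine open $V_1$ with $Z\subset V_1\subset V$ and a finite flat $S$-morphism $h:V_1\to\A^1_S$ such that $h\equiv x\bmod x^{n+1}$.
\end{lemma}

\begin{proof}
Embed $V$ as an open subscheme of a projective $S$-scheme $\ol V$. Being a section, $Z$ is closed in $\ol V$, so it is a Cartier divisor there. Since $Z$ is affine, the maps
\[
H^1(\ol V,\sO((j-1)Z))\to H^1(\ol V,\sO(jZ))
\]
are surjective. These are finite $R$-modules, so the maps are bijective for large $j$. For such $j$, the generator $x^{-j}$ of $\sO(jZ)|_Z$ lifts to a global section. It defines a morphism $\phi:\ol V\to\P^1_S$ with $\phi^*\infty=jZ$.

The closed set $\phi(\ol V-V)$ misses $\infty$. It is therefore finite over $S$, and lies in the zero set of a nonconstant monic $q\in R[y]$. Put $g=1/q(\phi):\ol V\to\P^1_S$ and $V_1=g^{-1}(\A^1_S)$. Then $Z\subset V_1\subset V$, and $g$ vanishes on $Z$. The map $g:V_1\to\A^1_S$ is proper and quasi-affine, hence finite.

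Choose an equation $x^d+\sum_{i<d}c_i(g)x^i=0$ with $c_i\in R[y]$. Put $h=x+g^e$, where $e$ exceeds $n$ and all $\deg c_i$. Substituting $x=h-g^e$ shows that $g$ is integral over $R[h]$. Thus $h$ is finite. It is flat because $V_1$ and $\A^1_S$ are both smooth of relative dimension one over $S$.
\end{proof}

\begin{prop}\label{prop:excision}
Let $V$ be a tube over $S$.
\begin{enumerate}
\item The map $x^*:Q(\A^1_S)\to Q(V,x)$ is injective.
\item Every element of $Q(V,x)$ lies in the image of $x^*$ after restriction to some affine open neighborhood of $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
We may replace $V$ by the open set $V_1$ of Lemma \ref{lem:finite}. The transpose of the graph of $h$ is a morphism $\A^1_S\to V$ in $\MCor$. Since $\div h\geq Z$, it is also a morphism $(\A^1_S,n\cdot0)\to(V,nZ)$. So it induces
\[
h_*:Q(V,x)\to Q(\A^1_S).
\]

(1) View $\sO(V)$ as a finite locally free $R[z]$-algebra by $z\mapsto h$. Then $h_*x^*=[P]^*$, where $P=\operatorname{Nm}(y-x)\in R[z][y]$. Multiplication by $x$ on $\sO(V)$ has cokernel $R[z]/(z)$. Taking Fitting ideals, we see that $P(0)=\pm\operatorname{Nm}(x)$ is $z$ times a unit. It follows that $P(z)=\operatorname{Nm}(h-x)$ is divisible by $z^{n+1}$. By Lemma \ref{lem:close}, $h_*x^*$ is the identity.

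(2) Let $V'\supset Z$ be the open set where $h/x$ is invertible. The map $h^*h_*:Q(V,x)\to Q(V',x)$ is induced by the cycle of $V'\times_{h,\A^1_S,h}V$. Write this cycle as $\Delta+W$, where $\Delta$ is the graph of $V'\subset V$.

A point of the fiber product whose second coordinate is in $Z$ lies in $Z\times_SZ\subset\Delta$. Near such a point the fiber product equals $\Delta$, because $h$ is \'etale along $Z$. So $W$ is a finite correspondence from $V'$ to $V-Z$, and $W^*$ factors through $M_E(V')$. Hence $s|_{V'}=h^*h_*s$ in $Q(V',x)$ for $s\in Q(V,x)$. Finally, Lemma \ref{lem:close} for $P=y-h$ gives $h^*h_*s=x^*h_*s$ in $Q(V',x)$.
\end{proof}

\section{Generic points of strata}\label{sec:strata}

A \emph{stratum} of a normal crossing pair $(X,D)$ is a connected component of an intersection of irreducible components of $|D|$. We include the empty intersection, which is $X$. For a stratum $W$, let $\eta_W$ be the generic point of $W\times\G_m$.

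\begin{thm}\label{thm:strata}
Let $M\in\CIt$, let $(X,D)$ be a normal crossing pair, and let $s\in M(X\times\G_m,D)$. Assume:
\begin{itemize}
\item[$(*)$] for every stratum $W$, the section $s$ vanishes on a Nisnevich neighborhood of $\eta_W$ in $X\times\G_m$.
\end{itemize}
Then every $\xi\in X$ has a Nisnevich neighborhood $U$ such that $s$ vanishes on $(U\times\G_m,D)$.
\end{thm}

\begin{proof}
We use induction on the number $r$ of components of $|D|$ through $\xi$, for all $M$ at once. Condition $(*)$ is stable under \'etale base change on $X$, so we may replace $X$ by any Nisnevich neighborhood of $\xi$.

If $r=0$, we may assume that $X$ is connected and $D$ is empty. Then $s$ vanishes on a dense open subset of $X\times\G_m$. By Lemma \ref{lem:Gm} it vanishes on $S\times\G_m$ for some dense open $S\subset X$. We conclude by applying \S\ref{sec:rec}\eqref{it:inj} to $M^{\G_m}$.

Let $r>0$. Choose \'etale coordinates at $\xi$ which include equations for the components of $|D|$. By Remark \ref{rem:tube}, we may assume that $X=V$ is a tube over $S$ and that $D=nZ+E$, where $(S,E)$ is a normal crossing pair. Apply Proposition \ref{prop:excision}(2) to $M^{\G_m}$. After shrinking $V$ around $Z$, we can write
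\begin{equation}\label{eq:decomp}
s=x^*\sigma+s',\qquad\sigma\in M_E(\A^1_{S\times\G_m},n\cdot0),\quad s'\in M_E(V\times\G_m).
\end{equation}
Put
\[
M'=\Coker\bigl(M^{\A^1}\to M^{(\A^1,n\cdot0)}\bigr)\in\CIt,
\]
and let $\ol\sigma\in M'(S\times\G_m,E)$ be the class of $\sigma$.

\begin{claim}
The section $\ol\sigma$ satisfies $(*)$ for $(S,E)$.
\end{claim}

Indeed, let $W$ be a stratum of $(S,E)$. Through $S\simeq Z$ it is a stratum of $(V,D)$, so $s$ vanishes on a Nisnevich neighborhood $V_1$ of $\eta_W$ in $V\times\G_m$. Apply Remark \ref{rem:tube} to $V_1\to\A^1_{S\times\G_m}$. We may then assume that $V_1$ is a tube over a Nisnevich neighborhood $S_1$ of $\eta_W$ in $S\times\G_m$. By \eqref{eq:decomp}, the element $\ol\sigma|_{S_1}\in M'(S_1,E)=Q(\A^1_{S_1})$ maps to zero in $Q(V_1,x)$. It is zero by Proposition \ref{prop:excision}(1), which proves the claim.

By induction we may assume $\ol\sigma=0$, after replacing $S$ by a Nisnevich neighborhood of $\xi$ and $V$ by its base change. Then \eqref{eq:decomp} shows that $s$ is the image of some $s''\in M(V\times\G_m,E)$. The strata of $(V,E)$ are strata of $(V,D)$. Their generic points lie outside $Z$, where $s''$ and $s$ agree. So $s''$ satisfies $(*)$ for $(V,E)$, and the induction hypothesis applied to $s''$ finishes the proof.
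\end{proof}

The next proposition lets us verify $(*)$ without resolving a modification. Its proof is the usual argument with Newton polyhedra.

\begin{prop}\label{prop:toric}
Let $(X,D)$ be a normal crossing pair and let $Y$ be a modification of $(X\times\G_m,D)$. There is a composite of blow-ups of strata $\pi:X'\to X$ such that the rational map $X'\times\G_m\dashrightarrow Y$ is defined at $\eta_{W'}$ for every stratum $W'$ of $(X',\pi^*D)$.
\end{prop}

\begin{proof}
We may assume $X$ connected. By \cite[I, Cor. 5.7.12]{RG}, $Y$ is dominated by the blow-up of a nonzero ideal $I$ on $X\times\G_m$. It suffices to make $I$ principal at all the points $\eta_{W'}$.

Let $W$ be a stratum of $(X,D)$ and let $A$ be the local ring of $X\times\G_m$ at $\eta_W$. Local equations $x_1,\dots,x_r$ on $X$ of the components of $|D|$ containing $W$ form a regular system of parameters of $A$. Every nonzero $f\in A$ is a finite sum
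\begin{equation}\label{eq:monomials}
f=\sum_\alpha u_\alpha x^\alpha,\qquad u_\alpha\in A^\times,
\end{equation}
with distinct exponents $\alpha$. To see this, expand $f$ in $\hat A\simeq k(\eta_W)[[x_1,\dots,x_r]]$. Let the $x^\alpha$ be the minimal generators of the ideal generated by the monomials which occur. By faithful flatness, $f=\sum u_\alpha x^\alpha$ with $u_\alpha\in A$. Comparing the coefficients of $x^\alpha$ shows that $u_\alpha$ is a unit.

Choose such expressions for finitely many nonzero generators of $IA$, for each $W$. Each $x^\alpha$ is a local equation of an effective divisor on $X$ supported in $|D|$. By \cite{Gow}, the sum of the ideals of two such divisors becomes invertible after finitely many blow-ups of strata of codimension two. Treating all pairs in turn, we find $\pi$ such that these finitely many divisors are totally ordered at each point of $X'$.

Let $W'$ be a stratum of $X'$. Locally on $X$, the map $\pi$ is the base change of a toric morphism $\Lambda\to\A^r$ along the smooth map $(x_1,\dots,x_r)$. The strata of $X'$ are the preimages of the orbit closures. Hence $W'$ maps onto a stratum $W$. For the parameters $x_i$ of this $W$, a dense open subset of $W'$ is open in $O\times W$, where $O\subset\Lambda$ is an orbit over the origin. Thus $k(\eta_{W'})$ is the function field of the torus $O$ over $k(\eta_W)$.

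Take a chosen generator $f$ of $IA$. Let $x^\beta$ be a monomial in \eqref{eq:monomials} which divides the others at $\eta_{W'}$. Each $x^{\alpha-\beta}$ restricts either to zero or to a character of $O$, and distinct exponents give distinct characters. Characters are linearly independent over $k(\eta_W)$, and the $u_\alpha$ have nonzero residues in that field. Therefore $f/x^\beta$ is a unit at $\eta_{W'}$. So $I$ is generated there by monomials which are totally ordered by divisibility, and it is principal.
\end{proof}

\section{Proof of the strong cancellation theorem}\label{sec:main}

\begin{prop}\label{prop:key}
Let $M\in\CIt$ with $\aNis M=0$, and let $\sX=(X,D)$ be a normal crossing pair. Then $\gamma M(\sX)\to(\aNis\gamma M)(\sX)$ is the zero map.
\end{prop}

\begin{proof}
Take $s\in\gamma M(\sX)\subset M(\cube^{(1)}\otimes\sX)$. By \S\ref{sec:rec}\eqref{it:sheaf}, its restriction to $(X\times\G_m,D)$ vanishes on a Nisnevich covering of a modification $Y$. Choose $\pi:X'\to X$ as in Proposition \ref{prop:toric}. Pulling back the covering near each $\eta_{W'}$, we see that $s$ satisfies $(*)$ for $(X',\pi^*D)$.

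By Theorem \ref{thm:strata}, $X'$ has a Nisnevich covering $\{U_i\}$ such that $s$ vanishes on each $\G_m\otimes(U_i,\pi^*D)$. By Lemma \ref{lem:circle} it vanishes in each $\gamma M(U_i,\pi^*D)$. Since $X'$ is a modification of $\sX$, this proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:commute}]
Let $M$ be the presheaf cokernel of $G\to\aNis G$. By \S\ref{sec:rec}\eqref{it:sheaf} we have $M\in\CIt$ and $\aNis M=0$. Apply the exact functors $\gamma$ and $\aNis$. Together with \S\ref{sec:rec}\eqref{it:MS}, this gives an exact sequence of sheaves
\[
0\to\aNis\gamma G\to\gamma\,\aNis G\to\aNis\gamma M.
\]
It remains exact on sections over a normal crossing pair $\sX$. The last map then factors through $\gamma M(\sX)$, so it is zero by Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Put $G=L\otsp F$. By \S\ref{sec:rec}\eqref{it:MS} we have $F\simeq\gamma G$. Thus $\iota^1_F$ is the composite
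\[
F\simeq\aNis\gamma G\to\gamma\,\aNis G=\gamma(F(1)).
\]
It is injective, and bijective on normal crossing pairs by Theorem \ref{thm:commute}.

If $\sX$ is a normal crossing pair, so is $\cube^{(1)}\otimes\sX$. Hence $\gamma$ preserves the class of monomorphisms which are bijective on normal crossing pairs. The assertion for all $n$ follows by induction from
\[
\iota^n_F=\gamma^{n-1}(\iota^1_{F(n-1)})\circ\iota^{n-1}_F.
\]
Finally, a pair has a normal crossing modification if $\ch(k)=0$ \cite{Hir}, or if its dimension is at most three \cite{CP,CJS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ff}]
For any pair $\sY$, the sheaf $G(n)^{\sY}$ lies in $\CIN$. By adjunction, the map on sections over $\sY$ is obtained by applying $\Hom(F,-)$ to the monomorphism
\[
G^{\sY}\to\bigl(\gamma^n(G(n))\bigr)^{\sY}.
\]
This is an isomorphism if $\ch(k)=0$. If $\sY$ is a normal crossing pair, it is bijective on normal crossing pairs. A map from $F$ to its target then sends the assumed generators of $F$ into the subsheaf $G^{\sY}$, and so factors through $G^{\sY}$.
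\end{proof}

\begin{remark}
Let $i:Z\to X$ be a smooth closed subscheme of codimension $n$, transversal to the normal crossing divisor $D$. For $G\in\CIN$, a Gysin map $i_*(\gamma^nG)_{(Z,D)}[-n]\to G_{(X,D)}$ is constructed in \cite{BRS}. By Theorem \ref{thm:strong} it takes the form $i_*F_{(Z,D)}[-n]\to F(n)_{(X,D)}$ for $G=F(n)$, for every $F\in\CIN$ and in every characteristic.
\end{remark}

\section{Internal hom's in characteristic zero}\label{sec:zero}

Let $K$ be a function field over $k$, and let $\ol C$ be a regular projective integral curve over $K$ with function field $K(C)$. For a closed point $c$, an integer $m\geq1$ and $H\in\RSC$, put
\[
U^m_c=1+\fm_c^m,\qquad H^{(m)}_c=\wt H(\Spec\sO_c,m\cdot c)\subset H(K(C)).
\]
We use the biadditive local symbols $(-,-)_c:H(K(C))\times K(C)^\times\to H(K)$ of \cite[Prop. 5.2.1]{KSY1} and \cite[\S4.3]{RS1}. They satisfy:
\begin{itemize}
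\item[(S1)] $(e,h)_c=v_c(h)\operatorname{Tr}_{K(c)/K}e(c)$ if $e\in H(\sO_c)$;
\item[(S2)] $(H^{(m)}_c,U^m_c)_c=0$;
\item[(S3)] $\sum_c(e,h)_c=0$.
\end{itemize}
Suppose $e$ is defined on an open set $C$ with $c\notin C$. These properties give
\begin{equation}\label{eq:symbol}
(e,h)_c=-e(\div_Ch'),
\end{equation}
where $h'$ is sufficiently close to $h$ at $c$ and to $1$ at the other points of $\ol C-C$. Here $e$ is evaluated on zero-cycles by means of the transfers.

Fix $F,H\in\RSC$ and a morphism $\beta:F\otimes_{\NST}\G_m\to H$. We write $a\cdot u=\beta(a\otimes u)$. In the next three lemmas we fix $a\in F(K(C))$ and put
\[
T_c(u,h)=(a\cdot u,h)_c\qquad(u,h\in K(C)^\times).
\]

\begin{lemma}\label{lem:bound}
For each $c$ there is $N\geq1$ such that $T_c(K(C)^\times,U^N_c)=0$. If $a\in F(\sO_c)$, one can take $N=1$.
\end{lemma}

\begin{proof}
Let $a$ be defined outside the reduced divisor $\Sigma$. By \eqref{eq:M}, the section $a\cdot t$ lies in $\wt H((\ol C,m\Sigma)\otimes\cube^{(m)})$ for some $m$. It is unchanged by pullback along the correspondence $\theta_m$ of \eqref{eq:theta}, so it lies in $\wt H((\ol C,m\Sigma)\otimes\cube^{(1)})$.

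Let $u$ be a uniformizer at $c$, and restrict to the graph of $u$. We get $a\cdot u\in H^{(m+1)}_c$, and $a\cdot u\in H^{(1)}_c$ if $c\notin\Sigma$. Uniformizers generate $K(C)^\times$, so the lemma follows from (S2).
\end{proof}

\begin{lemma}\label{lem:steinberg}
Let $0\neq z\in\fm_c$ and $u\in\sO_c^\times$. There is $z_1\in zU^1_c$ such that
\[
T_c(z_1,1-z_1)=T_c(uz_1,1-uz_1)=0.
\]
\end{lemma}

\begin{proof}
Choose a dense open $C=\ol C-\Sigma$ with $c\in\Sigma$, on which $a$ is defined and $u$ is a unit. Choose a closed point $b\in C$. By Riemann--Roch there are functions $z_0,z_1$, regular outside $b$, such that:
\begin{itemize}
\item both have a pole at $b$, and $z_1/z_0\in U^1_b$;
\item $z_0$ vanishes to high order on $\Sigma$;
\item $z_1$ vanishes to high order on $\Sigma-\{c\}$, and $z_1\in zU^1_c$.
\end{itemize}
Let $(f_0,f_1)$ be either $(z_0,z_1)$ or $(uz_0,uz_1)$. We compare the symbols $T_{c'}(f_i,1-f_i)$ for $i=0,1$ at all closed points $c'$.

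Let $c'\in C-\{b\}$. If $f_i(c')=0$, the symbol vanishes by Lemma \ref{lem:bound}. Otherwise it vanishes by (S1), since either $v_{c'}(1-f_i)=0$ or $f_i(c')=1$.

At $b$, both $f_1/f_0$ and $(1-f_1)/(1-f_0)$ lie in $U^1_b$. So the two symbols agree, by (S1) and Lemma \ref{lem:bound}.

On $\Sigma$, all the symbols vanish by Lemma \ref{lem:bound}, except possibly $T_c(f_1,1-f_1)$. Subtracting the two relations (S3) shows that this one vanishes too.
\end{proof}

\begin{lemma}\label{lem:local}
Assume $\ch(k)=0$. If $a\in F^{(n)}_c$ with $n\geq1$, then $T_c(K(C)^\times,U^n_c)=0$.
\end{lemma}

\begin{proof}
We first reduce to a rational point. Put $K'=K(c)$, and let $c'$ be the canonical $K'$-point of $\ol C_{K'}$ over $c$. In \eqref{eq:symbol} we can take for $h'$ the norm of a function which is close to $h$ at $c'$ and close to $1$ at the other points over $\ol C-C$. This shows $(e,h)_c=\operatorname{Tr}_{K'/K}(e,h)_{c'}$. The hypothesis on $a$ is preserved by this \'etale base change. So we may assume $K(c)=K$, and then $\sO_c^\times=K^\times U^1_c$.

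For $\lambda\in K^\times$ and $h\in U^n_c$, formula \eqref{eq:symbol}, the projection formula and (S2) give
\begin{equation}\label{eq:constants}
T_c(\lambda,h)=(a,h)_c\cdot\lambda=0.
\end{equation}
We prove $T_c(K(C)^\times,U^m_c)=0$ by descending induction on $m\geq n$, starting from Lemma \ref{lem:bound}. Assume it for $m+1$. It suffices to treat the elements $1-z$ with $v_c(z)=m$.

Let $u\in U^1_c$ and take $z_1$ from Lemma \ref{lem:steinberg}. The elements $1-z$, $1-z_1$ and $1-uz_1$ agree modulo $U_c^{m+1}$. Hence
\[
T_c(z_1,1-z)=T_c(uz_1,1-z)=0,
\]
and so $T_c(u,1-z)=0$. With \eqref{eq:constants} we obtain $T_c(\sO_c^\times,U^m_c)=0$. For a uniformizer $x$, it follows that
\[
0=T_c(z_1,1-z)=m\,T_c(x,1-z)=T_c(x,1-mz).
\]
Since $m$ is invertible in $k$, this gives $T_c(x,U^m_c)=0$ and completes the induction.
\end{proof}

\begin{prop}\label{prop:universal}
If $\ch(k)=0$, every morphism $\beta:F\otimes_{\NST}\G_m\to H$ with $F,H\in\RSC$ factors through $F\langle1\rangle$.
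\end{prop}

\begin{proof}
Let $\sY=(\ol Y,Y_\infty)$ be a proper pair and let $a\in\wt F(\sY)$. We claim that
\begin{equation}\label{eq:modulus}
a\cdot t\in\wt H(\sY\otimes\cube^{(1)}).
\end{equation}
We use the criterion of \S\ref{sec:rec}\eqref{it:RSC}. Let $\Gamma\in\MCor(\Spec K\otimes\cube,\sY\otimes\cube^{(1)})$ be a prime correspondence, and let $\ol C$ be its regular projective model. We have maps $w,u:\ol C\to\P^1$ and $y:\ol C\to\ol Y$, where $w$ is the coordinate of $\cube$, and $w^*\infty\geq y^*Y_\infty$. Put $h=w/(w-1)$. By (S1) and (S3),
\[
(i_0^*-i_1^*)\Gamma^*(a\cdot t)=-\sum_{w(c)=\infty}(y^*a\cdot u,h)_c.
\]
If $w$ has a pole of order $n$ at $c$, then $y^*a\in F^{(n)}_c$ and $h\in U^n_c$. So every term vanishes by Lemma \ref{lem:local}, which proves \eqref{eq:modulus}.

Since $\wt F$ is left Kan extended from proper pairs, $a\mapsto a\cdot t$ defines a map $\wt F\to\gamma\wt H$. Its adjoint $\wt F(1)\to\wt H$ restricts to a map $F\langle1\rangle\to H$ which sends $a\otimes t$ to $a\cdot t$. This is a factorization of $\beta$, because $t$ generates the sheaf $\G_m$.
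\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:internal}(1)]
Apply Proposition \ref{prop:universal} to $H=G\langle1\rangle^X$ for all $X\in\Sm$. It shows that the first map in \eqref{eq:kappa} is bijective. This is the case $n=1$, and the general case follows by iteration.
\end{proof}

\section{Internal hom's in positive characteristic}\label{sec:p}

Assume $\ch(k)=p>0$ and put $H=\G_a\langle1\rangle$. We write $a\otimes u$ also for its image in $H$. The image of $\kappa^n_{\G_a,\G_a}$ is contained in that of $\kappa^1_{\G_a,\G_a}$. So Theorem \ref{thm:internal}(2) follows from the next proposition.

\begin{prop}\label{prop:counter}
Let $z$ be the coordinate of $\A^1$. The section $a\mapsto za$ of $\uHom_{\PST}(\G_a,\G_a)$ over $\A^1$ is not in the image of $\kappa^1_{\G_a,\G_a}$.
\end{prop}

We first exhibit a relation in $H$. Let $K=k(\lambda,y_0,y_1,y_2,y_3)$ be a rational function field. For $I\subset\{1,2,3\}$ put $c_I=y_0+\sum_{i\in I}y_i$ and $\epsilon_I=(-1)^{|I|}$. Define
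\[
b_l=(\lambda-1)y_l\quad(0\leq l\leq3),\qquad
u_0=\prod_Ic_I^{\epsilon_I},\qquad
u_l=\prod_{I\ni l}c_I^{\epsilon_I}\quad(1\leq l\leq3).
\]

\begin{lemma}\label{lem:relation}
We have $\sum_{l=0}^3b_l\otimes u_l=0$ in $H(K)$.
\end{lemma}

\begin{proof}
The coordinate $x$ lies in $\wt{\G_a}(\P^1,2\infty)$ by \cite[Lem. 1.8(2)]{MS}. So $x\otimes t$ lies in $\wt H((\P^1,2\infty)\otimes\cube^{(1)})$. Restricting to the diagonal, we get $x\otimes x\in\wt H(\P^1,0+3\infty)$.

We have $\sum_I\epsilon_Ic_I^j=0$ in $\Z[y_0,\dots,y_3]$ for $j=0,1,2$. Taking logarithms over $\mathbb Q$ gives $\prod_I(1-c_Iw)^{\epsilon_I}\equiv1\bmod w^3$. This congruence has integral coefficients, so it also holds in characteristic $p$. Hence the function
\[
h=\prod_I\Bigl(\frac{x-\lambda c_I}{x-c_I}\Bigr)^{\epsilon_I}
\]
on $\P^1_K$ is congruent to $1$ modulo $0+3\infty$. By (S1)--(S3), $x\otimes x$ vanishes on $\div h$:
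\[
\sum_I\epsilon_I\bigl(\lambda c_I\otimes\lambda c_I-c_I\otimes c_I\bigr)=0.
\]
As $\sum_I\epsilon_I\lambda c_I\otimes\lambda=0$, we obtain $\sum_I\epsilon_I\,((\lambda-1)c_I)\otimes c_I=0$. Expanding the first factors gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Suppose the section is in the image. By \eqref{eq:kappa} there is then a map $H\to H^{\A^1}$ with $a\otimes u\mapsto za\otimes u$. Evaluating at any $\zeta\in\A^1(K)$ gives an endomorphism of $H(K)$ with $a\otimes u\mapsto\zeta a\otimes u$. The twist of the Frobenius endomorphism of $\G_a$ gives one with $a\otimes u\mapsto a^p\otimes u$.

The $b_l$ are linearly independent over $\mathbb F_p$, so the Moore determinant $\det(b_l^{p^i})_{0\leq i,l\leq3}$ is nonzero. Choose $\zeta_i\in K$ such that $\sum_i\zeta_ib_l^{p^i}$ equals $1$ for $l=0$ and $0$ for $l>0$. Applying the corresponding endomorphism to Lemma \ref{lem:relation}, we find
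\[
1\otimes u_0=0\quad\text{in }H(K).
\]

Put $K_0=k(\lambda,y_1,y_2,y_3)$ and $t=y_0$. The function $u_0/t$ is a unit at $t=0$. So the section $s(t)=1\otimes t$ of $H$ over $\G_{m,K_0}$ extends to $\A^1_{K_0}$. The identity $s(tt')=s(t)+s(t')$ then holds on $(\G_m\times\A^1)_{K_0}$, by \S\ref{sec:rec}\eqref{it:inj}. Setting $t'=0$ gives $s=0$. Thus $1\in\G_a(K_0)$ is in the kernel of $\G_a\to\uHom_{\PST}(\G_m,H)$, which contradicts Theorem \ref{thm:MS}.
\end{proof}

\begin{thebibliography}{KMSY}

\bibitem[BK]{BK} S. Bloch, K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

\bibitem[BRS]{BRS} F. Binda, K. R\"ulling, S. Saito, \emph{On the cohomology of reciprocity sheaves}, Forum Math. Sigma 10 (2022); arXiv:2010.03301.

\bibitem[CJS]{CJS} V. Cossart, U. Jannsen, S. Saito, \emph{Desingularization: invariants and strategy}, Lecture Notes in Math. 2270, Springer, 2020.

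\bibitem[CP]{CP} V. Cossart, O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra 529 (2019).

\bibitem[GP]{GP} G. Garkusha, I. Panin, \emph{Homotopy invariant presheaves with framed transfers}, Camb. J. Math. 8 (2020).

\bibitem[Gow]{Gow} R. Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[Hir]{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. 79 (1964).

\bibitem[KMSY]{KMSY} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki, \emph{Motives with modulus, I, II}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021).

\bibitem[KSY1]{KSY1} B. Kahn, S. Saito, T. Yamazaki, \emph{Reciprocity sheaves}, with appendices by K. R\"ulling, Compos. Math. 152 (2016).

\bibitem[KSY2]{KSY2} B. Kahn, S. Saito, T. Yamazaki, \emph{Reciprocity sheaves, II}, Homology Homotopy Appl. 24 (2022); arXiv:1707.07398.

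\bibitem[Koi]{Koi} J. Koizumi, \emph{Steinberg symbols and reciprocity sheaves}, arXiv:2108.04163.

\bibitem[MS]{MS} A. Merici, S. Saito, \emph{Cancellation theorems for reciprocity sheaves}, Algebr. Geom. 10 (2023); arXiv:2001.07902.

\bibitem[RG]{RG} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[RS1]{RS1} K. R\"ulling, S. Saito, \emph{Reciprocity sheaves and their ramification filtrations}, J. Inst. Math. Jussieu 22 (2023); arXiv:1812.08716.

\bibitem[RS2]{RS2} K. R\"ulling, S. Saito, \emph{Ramification theory of reciprocity sheaves, II, Higher local symbols}, arXiv:2111.13373.

\bibitem[RSY]{RSY} K. R\"ulling, R. Sugiyama, T. Yamazaki, \emph{Tensor structures in the theory of modulus presheaves with transfers}, Math. Z. 300 (2022); arXiv:1911.05291.

\bibitem[Sai]{Sai} S. Saito, \emph{Purity of reciprocity sheaves}, Adv. Math. 366 (2020), 107067.

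\bibitem[Tian]{Tian} C. Tian, \emph{Resolution of singularities in positive characteristic: Frobenius--Hasse towers and exceptional-history descent}, preprint, arXiv:2608.20066.

\bibitem[Voe]{Voe} V. Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Volume Suslin (2010).

\end{thebibliography}
\end{document}
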